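\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{{\textrm{-}\mathrm{Mod}}}
\newcommand{\uc}{\mathrm{uc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Con}{Con}
\newcommand{\FA}{{\mathrm{FA}}}
\newcommand{\OA}{{\mathrm{OA}}}
\newcommand{\VA}{{\mathrm{VA}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\V}{{\mathscr{V}}}
\newcommand{\E}{{\mathscr{E}}}
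\newcommand{\op}{{\mathrm{op}}}

\title[Representations of locally finite algebraic theories]{Representations of locally finite algebraic theories: finite length and irreducible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Representations of categories, Lawvere theories, Taylor terms, Simplicial algebras, Normalization, Endomorphism monoids.}

\begin{document}

\begin{abstract}
Let $\C$ be a category with finite morphism sets whose objects are the finite powers of one object, for example the powers of a finite relational structure with all relation-preserving maps. For every such category and every field $k$, we decide whether finitely generated representations have finite length. They do if and only if the idempotent operations of $\C$ cannot be realized by linear operations on a nonzero $k$-vector space. In characteristic $0$ this means that $\C$ has a Taylor term, the condition that governs the dichotomy for constraint satisfaction problems.

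When the condition holds, we classify the irreducible representations. They are indexed by a finite algebra of the associated variety and an irreducible representation of its automorphism group. This gives one proof of results known separately for finite sets, modules over finite rings, and correspondences. It also covers new cases, such as lattices with monotone maps and varieties of finite groups.

Finally, we transfer these results to uniformly continuous representations of infinite endomorphism monoids.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The representable modules over the category $\FI$ of finite sets and injections have infinite length. Allowing surjections can change this completely. Li \cite{Li} considers the five categories of finite sets and relation-preserving maps attached to Cameron's highly homogeneous structures. They include the category $\FA$ of nonempty finite sets and the simplex category $\OA$. Li proves that their finitely generated modules have finite length over any field, classifies the irreducible ones, and relates them to representations of transformation monoids. That work is proposed as the first step of a representation theory for categories of finite structures in which injections and surjections both occur.

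The same finiteness is known in a few other places, each time by a separate argument. For $\FA$ it goes back to Wiltshire-Gordon \cite{WG14}; see also Powell \cite{Pow24}. Kuhn \cite{Kuhn} proved it for the category $\VA_q$ of finite vector spaces over $\mathbb{F}_q$ in cross characteristic, and Djament--Gaujal \cite{DG} proved it for free modules over any finite ring in cross characteristic. Bouc--Th\'evenaz \cite{BT18} and Gitlin \cite{Gitlin} proved it for finite sets and correspondences. On the other hand, it fails for $\VA_q$ in the characteristic of $\mathbb{F}_q$, and it fails for $\FA^{\op}$ over every field. Wiltshire-Gordon \cite{WG19} reduced the property, for a general category, to a family of problems in linear algebra. To our knowledge, no structural condition has been found that separates these two lists.

Up to retracts, each of $\FA$, $\FA^{\op}$, $\VA_q$, the categories of free modules, and the category of correspondences consists of the powers of a single object. In other words, these categories are algebraic theories in the sense of Lawvere. Moreover, $\OA$ is a full subcategory of such a category. In this paper we solve the finite length problem for all algebraic theories with finite morphism sets and all fields, and we classify the irreducible modules whenever the answer is positive.

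\subsection{Notations}

Let $\V$ be a variety of algebras which is \emph{locally finite}: the free algebra $F_n$ on $x_1, \ldots, x_n$ is finite for every $n \geqslant 1$. Elements of $F_n$ are called \emph{$n$-ary terms}. The \emph{theory} of $\V$ is the category $\C$ with objects $n \in \mathbb{Z}_+$, morphism sets $\C(m, n) = (F_m)^n$, and composition given by substitution. Any category with finite morphism sets whose objects are the powers $X, X^2, \ldots$ of an object $X$ has this form, with $F_n$ the set of morphisms $X^n \to X$.

Let $k$ be a field. A \emph{$\C$-module} is a covariant functor $V \colon \C \to k\Mod$, and $V(n)$ is its value \emph{in degree $n$}. If $B$ is an algebra in $\V$, a morphism $t \in \C(m, n)$ defines a \emph{term map} $B^m \to B^n$. So we have a $\C$-module
\[
P_B(n) = k[B^n].
\]
In particular, $P_{F_m}$ is the representable module $k\C(m, -)$.

Let $B$ be finite, and put $G_B = \Aut(B)$. We attach a quotient and a submodule to $P_B$:
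\[
\Delta_B = P_B \Big/ \sum_{B' \subsetneq B} P_{B'}, \qquad N_B = \bigcap_{\theta \neq 0} \ker \big( P_B \to P_{B/\theta} \big).
\]
Here $B'$ runs over the proper subalgebras of $B$, and $\theta$ runs over the nonzero elements of the congruence lattice $\Con(B)$. We call $\Delta_B$ the \emph{standard module} and $N_B$ the \emph{normalized module}. The group $G_B$ acts on both. For $\lambda$ in the set $\Irr(G_B)$ of irreducible $kG_B$-modules, put
\[
\Delta_{B, \lambda} = \Delta_B \otimes_{kG_B} \lambda, \qquad L_{B, \lambda} = \mathrm{im} \big( N_B \otimes_k \lambda \longrightarrow \Delta_{B, \lambda} \big).
\]

\subsection{Main results}

A term $t$ is \emph{idempotent} if $t(x, \ldots, x) = x$. Our criterion involves only these terms.

\begin{definition}
An \emph{affine model} of $\V$ over $k$ is a nonzero $k$-vector space $H$, together with a linear map $t^H \colon H^n \to H$ for each idempotent $n$-ary term $t$, such that the variables act as the projections and
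\[
t(u_1, \ldots, u_n)^H = t^H(u_1^H, \ldots, u_n^H)
\]
for all idempotent $t, u_1, \ldots, u_n$. We call $k$ \emph{defining} for $\V$ if an affine model exists, and \emph{non-defining} otherwise.
\end{definition}

By restriction and extension of scalars, this depends only on the characteristic of $k$. Our first result is an analogue of Maschke's theorem, with finite length in place of semisimplicity.

\begin{theorem}[Theorem \ref{dichotomy}] \label{first main}
Let $\V$ be a locally finite variety with theory $\C$, and let $k$ be a field. The following are equivalent:
\begin{enumerate}
\item every finitely generated $\C$-module has finite length;
\item the module $k\C(2, -)$ has finite length;
\item $k$ is non-defining for $\V$;
\item every simplicial algebra $X$ in $\V$ satisfies $H_j(X; k) = 0$ for all $j \geqslant 1$.
\end{enumerate}
\end{theorem}

Condition (3) can be expressed through two classical properties of varieties, which are recalled in Section \ref{sec standard}.

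\begin{corollary}[Theorem \ref{dichotomy} and Proposition \ref{recognition}]
In characteristic $0$, all finitely generated $\C$-modules have finite length if and only if $\V$ is a Taylor variety. They have finite length over every field if and only if $\V$ is congruence meet-semidistributive. If $\V$ is a Taylor variety generated by a finite algebra $A$, they have finite length in every characteristic $p > |A|$.
\end{corollary}

\begin{remark}
The same two properties control the complexity of constraint satisfaction problems. The first describes the tractable problems \cite{Bulatov17, Zhuk}, and the second those solvable by local consistency \cite{BK14}. See Remark \ref{CSP}.
\end{remark}

Our second result describes the irreducible modules.

\begin{theorem}[Proposition \ref{socle} and Theorem \ref{classification}] \label{second main}
Suppose that $k$ is non-defining for $\V$. Then $L_{B, \lambda}$ is the unique irreducible submodule of $\Delta_{B, \lambda}$. The assignment $(B, \lambda) \mapsto L_{B, \lambda}$ is a bijection between:
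\begin{itemize}
\item isomorphism classes of pairs $(B, \lambda)$, with $B$ a finite algebra in $\V$ and $\lambda \in \Irr(G_B)$;
\item isomorphism classes of irreducible $\C$-modules.
\end{itemize}
Every composition factor of $\Delta_{B, \lambda}/L_{B, \lambda}$ has the form $L_{B', \lambda'}$ with $|B'| < |B|$.
\end{theorem}

No assumption is made on the order of $G_B$. We also obtain exact information on dimensions.

\begin{corollary}[Corollaries \ref{dimensions} and \ref{constants}]
Suppose that $k$ is non-defining for $\V$.
\begin{enumerate}
\item If $V$ is finitely generated, there are rational numbers $c_1, \ldots, c_r$ such that $\dim V(n) = \sum_j c_j \, j^n$ for all $n \geqslant 1$.
\item If every element of a finite algebra $B$ is named by a constant term, then $P_B$ has exactly one composition factor for each congruence of $B$.
\end{enumerate}
\end{corollary}

\begin{remark}
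For modules over a finite ring, the finiteness and the classification are due to Djament--Gaujal \cite{DG}, and to Kuhn \cite{Kuhn} for a finite field. Our definition of $L_{B, \lambda}$, as the image of an intersection of kernels in a standard module, follows the construction in \cite{DG}. For correspondences the irreducible modules were determined in \cite{BT18, BT20}, and for $\FA$ in \cite{WG14, Pow24, Li}. The main new point is the passage to arbitrary theories, where neither an additive structure nor an order is available.
\end{remark}

The proof has three steps. First, the lowest nonzero homology group of a connected simplicial algebra in positive degree is an affine model. This adapts Taylor's idea \cite{Taylor} of letting terms act on homotopy groups; see also \cite{LZ}. Second, the vanishing of homology, applied to a multisimplicial algebra of cubes, shows that $N_B$ is generated by one explicit product of differences. Similar cubes appear in the theory of higher commutators \cite{Bulatov01}. Third, any nonzero vector of $\Delta_{B, \lambda}$ can be transformed into this product. Isolating one summand by difference operators is in the spirit of Powell's work on $\VA_q$ \cite{Pow98}.

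Our last result concerns infinite monoids. For a finite relational structure $\mathbb{A}$, let $\Omega$ be the structure of eventually constant sequences in $\mathbb{A}$.

\begin{corollary}[Corollary \ref{monoids}]
In characteristic $0$, all finitely generated uniformly continuous representations of the monoid $\End(\Omega)$ have finite length if and only if the polymorphisms of $\mathbb{A}$ generate a Taylor variety. In that case the irreducible ones are indexed as in Theorem \ref{second main}.
\end{corollary}

\subsection{Organization and conventions}

Section \ref{sec standard} collects elementary facts on standard modules and affine models. Section \ref{sec normalization} studies simplicial algebras and normalized modules. In Section \ref{sec irreducible} we classify the irreducible modules, and in Section \ref{sec defining} we treat defining fields and prove Theorem \ref{first main}. Section \ref{sec applications} contains the applications.

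\medskip

Algebras are nonempty and belong to $\V$. We write $[b] \in P_B(n)$ for the basis vector of a tuple $b \in B^n$, and identify $P_B(m) \otimes P_B(n)$ with $P_B(m+n)$ by concatenation. A \emph{polynomial map} $B^m \to B^n$ is obtained from a term map $B^{r+m} \to B^n$ by fixing the first $r$ arguments. The linear extension of a map $f$ is written $f_*$. We use two standard facts. An equivalence relation on $B$ is a congruence if and only if it is preserved by all polynomial maps $B \to B$. The congruence generated by a pair $(a, a')$ is the equivalence relation generated by the pairs $(q(a), q(a'))$, where $q \colon B \to B$ is polynomial.

\section{Standard modules and affine models} \label{sec standard}

Let $B$ be a finite algebra. The space $\Delta_B(n)$ has a basis consisting of the tuples $b \in B^n$ whose entries generate $B$; we call them \emph{generating tuples}. The diagonal action of $G_B$ commutes with term maps, and we regard it as a right action via $\sigma \mapsto \sigma^{-1}$. For $z \in P_B(n)$ and $\xi \in \lambda$, let $\langle z, \xi \rangle$ be the image of $z \otimes \xi$ in $\Delta_{B, \lambda}(n)$. Thus
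\[
t \cdot \langle z, \xi \rangle = \langle t \cdot z, \xi \rangle, \qquad \langle z, \sigma \xi \rangle = \langle \sigma^{-1} z, \xi \rangle
\]
for every morphism $t$ with source $n$ and every $\sigma \in G_B$.

\begin{lemma} \label{filtration}
Let $B$ be a finite algebra.
\begin{enumerate}
\item $P_B$ has a finite filtration with factors $\Delta_{B'}$, where $B'$ runs over the subalgebras of $B$.
\item If $c_1, \ldots, c_r$ represent the $G_B$-orbits of generating $n$-tuples, then every element of $\Delta_{B, \lambda}(n)$ is uniquely of the form $\sum_i \langle [c_i], \xi_i \rangle$.
\item $\Delta_B$ has a finite filtration with factors $\Delta_{B, \lambda}$, where $\lambda \in \Irr(G_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A term map cannot enlarge the subalgebra generated by a tuple. Listing the subalgebras by increasing size therefore gives (1). An automorphism fixing a generating tuple is trivial, so $\Delta_B(n)$ is a free $kG_B$-module. This gives (2). It also shows that $\Delta_B \otimes_{kG_B} -$ is exact, and (3) follows from a composition series of $kG_B$.
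\end{proof}

\begin{lemma} \label{detection}
Let $V$ be a $\C$-module. If $V(n) \neq 0$, then $V(n+1) \neq 0$. If $V$ has finite length, there is $d$ such that every nonzero subquotient of $V$ is nonzero in degree $d$.
\end{lemma}

\begin{proof}
The object $n$ is a retract of $n+1$, by repeating and then deleting a coordinate. For the second statement, choose $d$ such that all composition factors of $V$ are nonzero in degree $d$.
\end{proof}

The rest of this section translates the existence of affine models into familiar terms. It is not needed for Theorems \ref{first main} and \ref{second main}. An idempotent term $w$ of arity $r \geqslant 2$ is a \emph{weak near-unanimity} (WNU) term if
\[
w(y, x, \ldots, x) = w(x, y, x, \ldots, x) = \cdots = w(x, \ldots, x, y).
\]
We use the following known results on a locally finite variety $\V$.
\begin{enumerate}
\item[(a)] Either $\V$ has a WNU term, or its idempotent terms can be interpreted as projections, compatibly with substitution \cite{Taylor, MM}. In the first case $\V$ is called a \emph{Taylor variety}.
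\item[(b)] If $\V$ is a Taylor variety generated by a finite algebra $A$, then for every prime $p > |A|$ it has an idempotent $p$-ary term invariant under cyclic permutation of the variables \cite{BK12}. Such a term is a WNU term.
\item[(c)] $\V$ is congruence meet-semidistributive if and only if it has WNU terms $v, w$ of arities $3, 4$ with $v(y, x, x) = w(y, x, x, x)$ \cite[Theorem 2.8]{KKVW}.
\item[(d)] If a finite idempotent algebra generates a variety that is not congruence meet-semidistributive, then some nontrivial quotient of a subalgebra is term equivalent to a set or to the idempotent reduct of a simple module \cite[Proposition 3.1]{Valeriote}, \cite{Szendrei}.
\end{enumerate}

\begin{proposition} \label{recognition}
Let $\V$ be a locally finite variety.
\begin{enumerate}
\item If $\V$ is not a Taylor variety, every field is defining.
\item If $\V$ is a Taylor variety, fields of characteristic $0$ are non-defining.
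\item If $\V$ has a WNU term of arity divisible by a prime $p$, fields of characteristic $p$ are non-defining. This applies if $\V$ is a Taylor variety generated by a finite algebra $A$ and $p > |A|$.
\item All fields are non-defining if and only if $\V$ is congruence meet-semidistributive.
\end{enumerate}
\end{proposition}

\begin{proof}
Projections are linear, so (1) follows from (a).

Let $H$ be an affine model and $w$ a WNU term of arity $r$. Write $w^H(h_1, \ldots, h_r) = \sum_i \alpha_i h_i$ with $\alpha_i \in \End_k(H)$. Setting $x = 0$ in the WNU identities shows that all $\alpha_i$ equal some $\alpha$, and idempotency gives $r\alpha = 1$. Together with (b), this proves (3). In characteristic $0$, define binary terms by $u_0 = y$ and $u_{j+1} = w(u_j, x, \ldots, x)$. Then $u_j^H(0, h) = r^{-j} h$, so the $u_j$ are distinct. This contradicts the finiteness of $F_2$ and proves (2).

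For terms $v, w$ as in (c), the coefficients of $v^H$ and $w^H$ agree. So $3\alpha = 4\alpha = 1$, which is impossible. Conversely, suppose that $\V$ has no such terms. The identities in (c) involve only two variables, so they cannot be satisfied in the algebra $F_2$ with its idempotent term operations. By (c) and (d), the idempotent terms of $\V$ can be interpreted as projections or as affine operations on a finite simple module. A finite simple module is a vector space over a prime field, so in both cases we get an affine model.
\end{proof}

\section{Simplicial algebras and normalization} \label{sec normalization}

A \emph{simplicial algebra} is a simplicial object in $\V$. Its homology is that of the underlying simplicial set.

\begin{proposition} \label{acyclic}
If $k$ is non-defining for $\V$, then the following holds:
\begin{equation} \tag{$\ast$}
H_j(X; k) = 0 \quad \text{for every simplicial algebra $X$ and every $j \geqslant 1$.}
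\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Choose a connected component $Y$ of some $X$ with nonzero homology in a positive degree. Let $j \geqslant 1$ be minimal with $H = H_j(Y; k) \neq 0$.

An idempotent $n$-ary term $t$ defines a simplicial map $X^n \to X$. It sends $Y^n$ into $Y$, because $Y^n$ is connected and $t(v, \ldots, v) = v$ for any vertex $v$ of $Y$. By the K\"unneth formula and the minimality of $j$, the projections induce an isomorphism $H_j(Y^n; k) \cong H^n$. So $t$ induces a linear map $t^H \colon H^n \to H$. The variables induce the projections. A map $(u_1, \ldots, u_n) \colon Y^m \to Y^n$ induces $(u_1^H, \ldots, u_n^H)$, so substitution is respected. Hence $H$ is an affine model, a contradiction.
\end{proof}

In the rest of this section and in the next one, we assume only $(\ast)$.

Let $A$ be a finite algebra with congruences $\theta_1, \ldots, \theta_s$, where $s \geqslant 1$. For $I \subseteq \{1, \ldots, s\}$, let $\theta_I$ be the join of the $\theta_i$ with $i \in I$. Put $K_i = \ker(k[A] \to k[A/\theta_i])$.

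For $\mathbf{r} = (r_1, \ldots, r_s) \in \mathbb{N}^s$, consider the algebra of all functions
\[
\{0, \ldots, r_1\} \times \cdots \times \{0, \ldots, r_s\} \longrightarrow A.
\]
Let $X_{\mathbf{r}}$ be the subalgebra generated by the functions $(j_1, \ldots, j_s) \mapsto a_{j_i}$, where $1 \leqslant i \leqslant s$ and $a_0, \ldots, a_{r_i}$ lie in a single $\theta_i$-class. Precomposition with order-preserving maps in each coordinate sends generators to generators. So $X$ is an $s$-fold simplicial algebra, with $X_{\mathbf{0}} = A$.

Let $\partial_i$ be the alternating sum of the faces in direction $i$. These operators commute, and $\partial_i^2 = 0$. Let $(C, d)$ be the total complex of $k[X]$. Let $C^I$ be the subcomplex spanned by those $k[X_{\mathbf{r}}]$ with $r_i = 0$ for all $i \notin I$.

\begin{lemma} \label{faces}
We have $H_0(C^I) = k[A/\theta_I]$, and $H_j(C^I) = 0$ for $j \geqslant 1$.
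\end{lemma}

\begin{proof}
If $\mathbf{r}$ is the $i$-th unit vector, then $X_{\mathbf{r}} = \theta_i \subseteq A^2$, and $\partial_i$ maps $k[X_{\mathbf{r}}]$ onto $K_i$. Hence $H_0(C^I) = k[A]/\sum_{i \in I} K_i = k[A/\theta_I]$. By the Eilenberg--Zilber--Cartier theorem \cite[Satz 2.9]{DP}, the total complex of a multisimplicial vector space has the same homology as its diagonal. For $I \neq \varnothing$ this diagonal is the linearization of a simplicial algebra, so $(\ast)$ applies. For $I = \varnothing$ the complex is concentrated in degree $0$.
\end{proof}

\begin{proposition} \label{cubes}
With the notation above, the following hold.
\begin{enumerate}
\item $K_1 \cap \cdots \cap K_s = \partial_1 \cdots \partial_s \big( k[X_{(1, \ldots, 1)}] \big)$.
\item The sequence of signed projections
\[
0 \to \bigcap_i K_i \to k[A] \to \bigoplus_{|I| = 1} k[A/\theta_I] \to \cdots \to \bigoplus_{|I| = s} k[A/\theta_I] \to 0
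\]
is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since the $\partial_i$ commute, the right side lies in every $K_i$. Conversely, let $v \in \bigcap K_i$. We construct elements $c_I \in C^I$ of degree $|I|$ such that $c_{\varnothing} = v$ and
\begin{equation} \label{boundary}
d c_I = \sum_{l=1}^{m} (-1)^{l-1} c_{I \setminus \{i_l\}} \qquad \text{for } I = \{i_1 < \cdots < i_m\}.
\end{equation}
For $m = 1$ this is possible because $v \in K_{i_1}$. For $m \geqslant 2$, the right side is by induction a cycle of $C^I$ of degree $m - 1 \geqslant 1$. It is a boundary by Lemma \ref{faces}.

Let $u_m$ be the component of $c_{\{1, \ldots, m\}}$ in the multidegree $(1, \ldots, 1, 0, \ldots, 0)$ with $m$ ones. Take $I = \{1, \ldots, m\}$ in \eqref{boundary}, and compare components in the multidegree of $u_{m-1}$. On the right side only $c_{\{1, \ldots, m-1\}}$ contributes. We get
\[
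\pm \partial_m u_m + \sum_{i < m} \partial_i u_{m, i} = \pm u_{m-1}
\]
for some elements $u_{m, i}$. The operator $\partial_1 \cdots \partial_{m-1}$ kills the sum, so $\partial_1 \cdots \partial_m u_m = \pm \partial_1 \cdots \partial_{m-1} u_{m-1}$. By induction, $\partial_1 \cdots \partial_s u_s = \pm v$.

\medskip

(2) Form the double complex whose $j$-th column is $\bigoplus_{|I| = j} C^I$, with the signed inclusions as horizontal maps. Give $k[X_{\mathbf{r}}]$ in the $j$-th column the total degree $r_1 + \cdots + r_s - j$. By Lemma \ref{faces}, the homology of the total complex in degree $-j$ is the cohomology at the $j$-th place of the complex $\big( \bigoplus_{|I| = j} k[A/\theta_I] \big)_{j}$.

Now fix $\mathbf{r}$, and let $I_0 = \{ i \mid r_i > 0 \}$. The corresponding row has one copy of $k[X_{\mathbf{r}}]$ for each $I \supseteq I_0$, and it is exact unless $I_0 = \{1, \ldots, s\}$. In that case it is concentrated in total degree $r_1 + \cdots + r_s - s \geqslant 0$. So the total complex has no homology in negative degrees. This gives exactness at every place $j \geqslant 1$, and exactness at $k[A]$ is clear.
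\end{proof}

We apply this to normalized modules. Let $\mu$ be the M\"obius function of $\Con(B)$.

\begin{theorem} \label{normalization}
Let $B$ be a finite algebra. Let $(a_1, a_1'), \ldots, (a_s, a_s')$ be a list of pairs of distinct elements of $B$, in which every two-element subset of $B$ appears at least once. Put
\[
\delta = ([a_1] - [a_1']) \otimes \cdots \otimes ([a_s] - [a_s']) \in k[B^s].
\]
\begin{enumerate}
\item $N_B(n)$ is spanned by the vectors $f_* \delta$, where $f \colon B^s \to B^n$ runs over the polynomial maps.
\item $N_B$ has a finite right resolution by finite sums of modules $P_{B/\theta}$, in which the alternating sum of the multiplicities of $P_{B/\theta}$ is $\mu(0, \theta)$. In particular,
\[
\dim N_B(n) = \sum_{\theta \in \Con(B)} \mu(0, \theta) \, |B/\theta|^n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $|B| = 1$, then $s = 0$, $\delta = 1$ and $N_B = P_B$, and there is nothing to prove. Assume $|B| \geqslant 2$. Let $\gamma_i$ be the congruence of $B$ generated by $(a_i, a_i')$. We apply Proposition \ref{cubes} to $A = B^n$, with $\theta_i$ the congruence induced by $\gamma_i$ in each coordinate. Every nonzero congruence of $B$ contains some $\gamma_i$, so $N_B(n) = \bigcap K_i$.

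\medskip

(1) Polynomial maps preserve congruences, so $f_* \delta \in K_i$ for all $i$. Conversely, an element of $X_{(1, \ldots, 1)}$ is obtained by applying a term to generators. So it has the form
\[
(\epsilon_1, \ldots, \epsilon_s) \longmapsto t(b^1_{\epsilon_1}, \ldots, b^s_{\epsilon_s}),
\]
where $t$ is a term map with values in $B^n$, and $b^i_0, b^i_1$ are tuples of elements of $B$ that are $\gamma_i$-related entry by entry. Its image under $\partial_1 \cdots \partial_s$ is
\[
\pm \, t_* \Big( \bigotimes_{i=1}^s ([b^i_0] - [b^i_1]) \Big).
\]
Change one entry at a time, and use the description of the congruence generated by a pair. This writes $[b^i_0] - [b^i_1]$ as a linear combination of vectors $g_*([a_i] - [a_i'])$ with $g$ polynomial. So the displayed vector is a linear combination of vectors $f_* \delta$, with $f = t \circ (g_1 \times \cdots \times g_s)$. Now apply Proposition \ref{cubes}(1).

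\medskip

(2) Let $\gamma_I$ be the join of the $\gamma_i$ with $i \in I$. Then $A/\theta_I = (B/\gamma_I)^n$, and the sequence in Proposition \ref{cubes}(2) is natural in $n$. This gives the resolution. The alternating multiplicity of $P_{B/\theta}$ is $m(\theta) = \sum_{\gamma_I = \theta} (-1)^{|I|}$. For $\theta' \in \Con(B)$, the sum $\sum_{\theta \leqslant \theta'} m(\theta)$ is the sum of $(-1)^{|I|}$ over all subsets $I$ of $\{ i \mid \gamma_i \leqslant \theta' \}$. It equals $1$ if $\theta' = 0$, and $0$ otherwise. Hence $m(\theta) = \mu(0, \theta)$.
\end{proof}

\section{Irreducible modules} \label{sec irreducible}

We continue to assume $(\ast)$. Let $B$ be a finite algebra and $c \in B^n$ a generating tuple. List all pairs of $n$-ary terms that take different values at $c$, say $(u^1_0, u^1_1), \ldots, (u^s_0, u^s_1)$. Define
\[
E_c = \sum_{\epsilon \in \{0, 1\}^s} (-1)^{\epsilon_1 + \cdots + \epsilon_s} \, (x_1, \ldots, x_n, u^1_{\epsilon_1}, \ldots, u^s_{\epsilon_s}) \in k\C(n, n+s).
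\]
For any algebra $B'$ and any $b \in (B')^n$, we have
\begin{equation} \label{operator}
E_c [b] = [b] \otimes \bigotimes_{i=1}^s \big( [u^i_0(b)] - [u^i_1(b)] \big).
\end{equation}
Put $y_c = E_c[c] \in P_B(n+s)$.

\begin{lemma} \label{isolation}
With this notation, the following hold.
\begin{enumerate}
\item Let $b \in (B')^n$ be a generating tuple of an algebra $B'$ with $|B'| \leqslant |B|$. If $E_c[b] \neq 0$, there is an isomorphism $B' \to B$ sending $b$ to $c$.
\item The submodule of $P_B$ generated by $y_c$ is $N_B$.
\item For $\lambda \in \Irr(G_B)$, the map $\xi \mapsto \langle y_c, \xi \rangle$ from $\lambda$ to $\Delta_{B, \lambda}(n+s)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{operator}, any two terms that agree at $b$ also agree at $c$. So there is a homomorphism $B' \to B$ sending $b$ to $c$. It is surjective since $c$ generates $B$, and hence bijective since $|B'| \leqslant |B|$.

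(2) Since $c$ generates $B$, the pairs $(u^i_0(c), u^i_1(c))$ include every pair of distinct elements of $B$. So $y_c = [c] \otimes \delta$, with $\delta$ as in Theorem \ref{normalization}. For the same reason, the polynomial maps $B^s \to B^m$ are exactly the maps $z \mapsto t(c, z)$ with $t \in \C(n+s, m)$. Thus the vectors $t \cdot y_c$ are exactly the vectors $f_* \delta$, and Theorem \ref{normalization}(1) applies.

(3) The vector $y_c = [c] \otimes \delta$ is nonzero, and every tuple in its support begins with $c$. These tuples therefore generate $B$ and lie in distinct $G_B$-orbits. Now use Lemma \ref{filtration}(2).
\end{proof}

Let $w \in \Delta_{B, \lambda}(n)$ be nonzero, and write $w = \sum_i \langle [c_i], \xi_i \rangle$ as in Lemma \ref{filtration}(2). Choose $i$ with $\xi_i \neq 0$, and put $c = c_i$ and $\xi = \xi_i$. By parts (1) and (3) of Lemma \ref{isolation},
\begin{equation} \label{isolate}
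E_c \, w = \langle y_c, \xi \rangle \neq 0.
\end{equation}

\begin{proposition} \label{socle}
The module $L_{B, \lambda}$ is nonzero and is contained in every nonzero submodule of $\Delta_{B, \lambda}$. In particular, it is irreducible.
\end{proposition}

\begin{proof}
It is nonzero by Lemma \ref{isolation}. Let $U \subseteq \Delta_{B, \lambda}$ be a nonzero submodule. By \eqref{isolate}, it contains some $\langle y_c, \xi \rangle$ with $\xi \neq 0$. By Lemma \ref{isolation}(2), it contains $\langle z, \xi \rangle$ for all $z \in N_B$. Since $N_B$ is stable under $G_B$, it also contains $\langle z, \sigma \xi \rangle = \langle \sigma^{-1} z, \xi \rangle$ for all $\sigma \in G_B$. The vectors $\sigma \xi$ span $\lambda$, so $U \supseteq L_{B, \lambda}$.
\end{proof}

\begin{proposition} \label{distinct}
If $L_{B, \lambda} \cong L_{B', \lambda'}$, then the pairs $(B, \lambda)$ and $(B', \lambda')$ are isomorphic.
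\end{proposition}

\begin{proof}
By symmetry we may assume $|B'| \leqslant |B|$. Let $\phi \colon L_{B, \lambda} \to L_{B', \lambda'}$ be an isomorphism. Take a nonzero $w \in L_{B, \lambda}(n)$, and choose $c$ and $\xi$ as in \eqref{isolate}. Then $E_c \phi(w) = \phi(E_c w) \neq 0$. So $E_c[b] \neq 0$ for some generating tuple $b$ of $B'$, and $B' \cong B$ by Lemma \ref{isolation}(1).

We may now assume $B' = B$. By Lemma \ref{isolation}(1), $E_c \phi(w) = \langle y_c, \xi' \rangle$ for some $\xi' \in \lambda'$, and $\xi' \neq 0$. Since $y_c$ generates $N_B$, it follows that $\phi \langle z, \xi \rangle = \langle z, \xi' \rangle$ for all $z \in N_B$. Taking $z = \sigma^{-1} y_c$ and forming linear combinations, we obtain
\[
\phi \langle y_c, a\xi \rangle = \langle y_c, a\xi' \rangle \qquad \text{for all } a \in kG_B.
\]
By Lemma \ref{isolation}(3), the vectors $\xi$ and $\xi'$ have the same annihilator in $kG_B$. Hence $\lambda \cong \lambda'$.
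\end{proof}

\begin{theorem} \label{classification}
Assume $(\ast)$. Then the following hold.
\begin{enumerate}
\item For every finite algebra $B$, the module $P_B$ has finite length. Its composition factors have the form $L_{B', \lambda'}$ with $|B'| \leqslant |B|$.
\item The composition factors of $\Delta_{B, \lambda}/L_{B, \lambda}$ have the form $L_{B', \lambda'}$ with $|B'| < |B|$.
\item Every finitely generated $\C$-module has finite length.
\item Every irreducible $\C$-module is isomorphic to $L_{B, \lambda}$ for a pair $(B, \lambda)$ that is unique up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) by induction on $|B|$. The module $\Delta_{B, \lambda}/L_{B, \lambda}$ is a quotient of $(P_B/N_B) \otimes_k \lambda$. By the definition of $N_B$, there is an embedding
\[
P_B/N_B \hookrightarrow \bigoplus_{\theta \neq 0} P_{B/\theta}.
\]
Since $|B/\theta| < |B|$, the induction hypothesis shows that $\Delta_{B, \lambda}/L_{B, \lambda}$ has finite length and satisfies (2). By Proposition \ref{socle} and Lemma \ref{filtration}(3), the module $\Delta_B$ has finite length, with composition factors as in (1). For a proper subalgebra $B'$, the same holds for $\Delta_{B'}$ by induction. Now (1) follows from Lemma \ref{filtration}(1).

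A finitely generated module is a quotient of a finite sum of modules $P_{F_m}$. So (1) implies (3) and the existence in (4). The uniqueness is Proposition \ref{distinct}.
\end{proof}

Write $K_0(\C)$ for the Grothendieck group of finitely generated $\C$-modules.

\begin{corollary} \label{dimensions}
Assume $(\ast)$.
\begin{enumerate}
\item The classes $[\Delta_{B, \lambda}]$ form a basis of $K_0(\C)$.
\item If $V$ is finitely generated, there are rational numbers $c_1, \ldots, c_r$ such that $\dim V(n) = \sum_j c_j \, j^n$ for all $n \geqslant 1$.
\item As $n \to \infty$, we have $\dim L_{B, \lambda}(n) = \frac{\dim \lambda}{|G_B|} \, |B|^n + O\big( (|B| - 1)^n \big)$.
\item Every nonzero subquotient of $P_B$ is nonzero in degree $\binom{|B|+1}{2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows from Theorem \ref{classification}(2) by induction on $|B|$.

By Lemma \ref{filtration}(2), $\dim \Delta_{B, \lambda}(n)$ is $\dim \lambda / |G_B|$ times the number of generating $n$-tuples. By inclusion--exclusion, this number is $|B|^n$ plus a fixed integral combination of the numbers $|B'|^n$, with $B'$ a proper subalgebra. Together with (1), this gives (2). Together with Theorem \ref{classification}(2), it gives (3).

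For (4), let $c$ list the elements of $B$. Form $\delta$ as in Theorem \ref{normalization}, using each two-element subset exactly once. The vector $y = [c] \otimes \delta$ lies in $N_B(d)$, where $d = |B| + \binom{|B|}{2} = \binom{|B|+1}{2}$. As in Lemma \ref{isolation}(3), we have $\langle y, \xi \rangle \neq 0$ for $\xi \neq 0$. So $L_{B, \lambda}(d) \neq 0$. Now apply Theorem \ref{classification}(1) and Lemma \ref{detection}.
\end{proof}

\begin{corollary} \label{constants}
Assume $(\ast)$. For every finite algebra $B$, we have
\[
[P_B] = \sum_{\theta \in \Con(B)} [N_{B/\theta}] \qquad \text{in } K_0(\C).
\]
If every element of $B$ is the value of a unary term that is constant on $B$, then the modules $N_{B/\theta}$ are irreducible and pairwise non-isomorphic. In particular, $P_B$ then has length $|\Con(B)|$.
\end{corollary}

\begin{proof}
The formula follows by M\"obius inversion from Theorem \ref{normalization}(2), applied to all quotients of $B$. Under the extra assumption, $B/\theta$ has no proper subalgebra, and an isomorphism $B/\theta \to B/\theta'$ must send the class of each $a \in B$ to the class of $a$. So $G_{B/\theta}$ is trivial, $N_{B/\theta} = L_{B/\theta, k}$, and the algebras $B/\theta$ are pairwise non-isomorphic.
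\end{proof}

\section{Defining fields} \label{sec defining}

We now drop the assumption $(\ast)$. We show that an affine model forces long products of differences to vanish in small degrees.

\begin{proposition} \label{infinite length}
If $k$ is defining for $\V$, then $k\C(2, -)$ has infinite length.
\end{proposition}

\begin{proof}
Let $H$ be an affine model, and fix $0 \neq h \in H$. Write $F = F_2$, with free generators $x$ and $y$. Define a map $\varphi \colon F \to H \sqcup \{\bullet\}$ by
\[
\varphi(u) = \begin{cases} u^H(0, h), & \text{if $u$ is idempotent,} \\ \bullet, & \text{otherwise.} \end{cases}
\]
Let $Q$ be the finite set of polynomial maps $F \to F$. Let $\beta$ be the set of pairs $(u, u')$ such that $\varphi(q(u)) = \varphi(q(u'))$ for all $q \in Q$. This equivalence relation is preserved by $Q$, so it is a congruence. Put $B = F/\beta$. Since $\varphi(x) = 0$ and $\varphi(y) = h$, the images $\bar{x}, \bar{y} \in B$ are distinct. Hence
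\[
w_n = ([\bar{x}] - [\bar{y}])^{\otimes n} \in P_B(n)
\]
is nonzero for all $n$.

We claim that for every $d$ there is $n$ such that $t \cdot w_n = 0$ for all $t \in \C(n, d)$. Then $w_n$ generates a nonzero submodule vanishing in degree $d$. By Lemma \ref{detection}, the claim implies that $P_B$ has infinite length. Since $P_B$ is a quotient of $P_F = k\C(2, -)$, the proposition follows.

\medskip

Let $p \geqslant 0$ be the characteristic of $k$. Put $M = |F|^{d|Q|}$, and take $n > M \max(M, p)$. Let $t = (t_1, \ldots, t_d) \in \C(n, d)$. For $\epsilon \in \{0, 1\}^n$, let $z_{\epsilon} \in F^n$ have $j$-th entry $x$ if $\epsilon_j = 0$, and $y$ if $\epsilon_j = 1$. The image of $t(z_{\epsilon})$ in $B^d$ is determined by the values $\varphi(q(t_i(z_{\epsilon})))$ for $q \in Q$ and $1 \leqslant i \leqslant d$.

For each pair $(q, i)$, choose an $(n+2)$-ary term $u$ with $q(t_i(z)) = u(x, y, z)$ for all $z \in F^n$. The binary term $u(x, y, z_{\epsilon})$ is idempotent if and only if $u$ is. If $u$ is not idempotent, the value above is $\bullet$ for every $\epsilon$. If $u$ is idempotent, the value is
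\[
u^H(0, h, \epsilon_1 h, \ldots, \epsilon_n h).
\]
Let $R$ be the set of pairs $(q, i)$ of the second kind. Collecting their values and using linearity, we obtain a function
\[
f(\epsilon) = g_0 + \sum_{j=1}^n \epsilon_j g_j \in H^R
\]
which determines the image of $t(z_{\epsilon})$ in $B^d$. Therefore $t \cdot w_n$ is the image, under a linear map, of the element
\begin{equation} \label{product}
\sum_{\epsilon} (-1)^{\epsilon_1 + \cdots + \epsilon_n} [f(\epsilon)] = [g_0] \prod_{j=1}^n (1 - [g_j])
\end{equation}
of the group algebra of the additive group $H^R$.

Each coordinate of $f(\epsilon)$ lies in $\varphi(F)$, so $f$ takes at most $M$ values. Since $g_0 + g_j$ is a value of $f$, some $g$ occurs more than $\max(M, p)$ times among $g_1, \ldots, g_n$. If $p > 0$, then $(1 - [g])^p = 1 - [pg] = 0$. If $p = 0$, then $g_0, g_0 + g, \ldots, g_0 + Mg$ are values of $f$, which forces $g = 0$. In both cases \eqref{product} vanishes, and the claim is proved.
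\end{proof}

\begin{theorem} \label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item every finitely generated $\C$-module has finite length;
\item $k\C(2, -)$ has finite length;
\item $k$ is non-defining for $\V$;
\item condition $(\ast)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is trivial. The implications (2) $\Rightarrow$ (3), (3) $\Rightarrow$ (4), and (4) $\Rightarrow$ (1) are Proposition \ref{infinite length}, Proposition \ref{acyclic}, and Theorem \ref{classification}, respectively.
\end{proof}

\begin{corollary}
Let $R$ be a commutative artinian ring. All finitely generated functors $\C \to R\Mod$ have finite length if and only if every residue field of $R$ is non-defining for $\V$.
\end{corollary}

\begin{proof}
A composition series of $R$ gives a finite filtration of $R\C(m, -)$ with factors $(R/\mathfrak{m})\C(m, -)$, and every maximal ideal $\mathfrak{m}$ occurs. Apply Theorem \ref{dichotomy}.
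\end{proof}

\section{Applications} \label{sec applications}

\subsection{Application I: combinatorial categories}

A category and its idempotent completion have equivalent module categories. So our results apply to the category of all retracts of objects of $\C$. The following table lists some cases, with each category given up to retracts.

\begin{center}
\small
\begin{tabular}{l|l|l}
variety & category & defining characteristics \\
\hline
Boolean algebras & $\FA$ & none \\
bounded distributive lattices & finite lattices, monotone maps & none \\
semilattices with $0$ & finite sets, correspondences & none \\
modules over a finite ring $R$ & free $R$-modules of finite rank & primes dividing $|R|$ \\
generated by a finite group $G$ & (relatively free groups)$^{\op}$ & primes dividing $|G|$ \\
sets & $\FA^{\op}$ & all
\end{tabular}
\end{center}

In the first three rows, $x_1 \vee \cdots \vee x_r$ is a WNU term for every $r \geqslant 2$, so Proposition \ref{recognition} applies. In the last row all terms are projections.

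For groups, let $H$ be an affine model. The term $m = xy^{-1}z$ satisfies $m(x, y, y) = x = m(y, y, x)$, so $m^H(h_1, h_2, h_3) = h_1 - h_2 + h_3$. The terms $b_j = (xy^{-1})^j y$ satisfy $b_{j+1} = m(x, y, b_j)$, so $b_j^H(h, 0) = jh$. Since $b_{|G|} = b_0$, the integer $|G|$ kills $H$. Conversely, if $p$ divides $|G|$, then $\mathbb{Z}/p$ lies in the variety and is an affine model over $\mathbb{F}_p$. The same argument works for modules, with $R/pR$ in place of $\mathbb{Z}/p$.

\begin{example}
For Boolean algebras, the object $n$ is the set $\{0, 1\}^n$, and every nonempty finite set is a retract of such an object. For $B = \{0, 1\}^s$ we have $G_B = S_s$, and $\Delta_B(X)$ has as a basis the injections $\{1, \ldots, s\} \to X$. So for $s \geqslant 1$, the module $\Delta_{B, \lambda}$ is the module $\overline{\Delta}_{s, \lambda}$ of \cite{Li}. There the irreducible modules are obtained as tops, while here they are obtained as socles. The constant module corresponds to the one-element algebra.
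\end{example}

\begin{example}
For bounded distributive lattices, $\C$ is the category of cubes $\{0, 1\}^n$ and monotone maps. The retracts of cubes are the nonempty finite lattices. By Birkhoff duality, finite algebras correspond to finite posets $Q$, and the standard module of $Q$ sends a lattice $X$ to the vector space spanned by the order embeddings $Q \to X$. Hence, over any field, the irreducible representations of the category of finite lattices and monotone maps are indexed by a finite poset $Q$ and an irreducible representation of $\Aut(Q)$.

Finite length passes to full subcategories, because each submodule of a restriction is the restriction of the submodule it generates. Restricting to chains recovers the finiteness for $\OA$.
\end{example}

\begin{example}
Let $G$ be a finite group whose order is invertible in $k$. Consider the contravariant functor $\Gamma \mapsto k[\mathrm{Hom}(\Gamma, G)]$ on nontrivial free groups of finite rank. It factors through the theory of the variety generated by $G$, where it is $P_G$. So it has finite length. By Corollary \ref{dimensions}(4), each of its subfunctors is generated by its value on the free group of rank $\binom{|G|+1}{2}$.
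\end{example}

\subsection{Application II: clonoids}

Let $A$ be a finite algebra and $M$ a finite abelian group. A \emph{clonoid} from $A$ to $M$ is a family of subgroups of the groups $M^{A^n}$, for $n \geqslant 1$, that is closed under precomposition with term maps. Mayr--Wynne \cite{MW} proved finiteness results for clonoids when $A$ is a module of order coprime to $|M|$, under further hypotheses on $A$.

\begin{corollary}
Suppose that every prime dividing $|M|$ is a non-defining characteristic for the variety generated by $A$. Then a clonoid from $A$ to $M$ is determined by its functions of arity $\binom{|A|+1}{2}$. In particular, there are only finitely many such clonoids.
\end{corollary}

\begin{proof}
Put $d = \binom{|A|+1}{2}$. By Pontryagin duality, clonoids correspond to subfunctors of $n \mapsto \mathbb{Z}[A^n] \otimes M^{\vee}$. This functor has a finite filtration whose factors are the modules $P_A$ over fields $\mathbb{F}_p$, with $p$ dividing $|M|$. By Corollary \ref{dimensions}(4), all its nonzero subquotients are nonzero in degree $d$. If two subfunctors $U$ and $U'$ agree in degree $d$, then $(U + U')/(U \cap U')$ vanishes in degree $d$. Hence $U = U'$.
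\end{proof}

\subsection{Application III: endomorphism monoids}

Let $\mathbb{A}$ be a nonempty finite relational structure. A \emph{polymorphism} of $\mathbb{A}$ is a homomorphism $\mathbb{A}^n \to \mathbb{A}$. Let $\V_{\mathbb{A}}$ be the variety generated by the underlying set of $\mathbb{A}$, with all polymorphisms as operations. Its theory $\C$ is the category of the powers $\mathbb{A}^n$ and all homomorphisms between them.

Let $\Omega \subseteq \mathbb{A}^{\mathbb{Z}_+}$ be the substructure of eventually constant sequences, and let $\E = \End(\Omega)$. Following \cite[Section 7]{Li}, a $k\E$-module $M$ is \emph{uniformly continuous} if for each $v \in M$ there is a finite subset of $\Omega$ such that $f \cdot v$ depends only on the restriction of $f \in \E$ to that subset. The next result is a variant of the realization theorem proved there.

\begin{proposition}
The category $k\E\Mod^{\uc}$ of uniformly continuous modules is equivalent to $\C\Mod$.
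\end{proposition}

\begin{proof}
Let $\Omega_n \cong \mathbb{A}^n$ consist of the sequences that are constant from the $n$-th place on. It is the image of the idempotent $e_n \in \E$ given by $e_n(a) = (a_1, \ldots, a_n, a_n, a_n, \ldots)$. Identify the object $n$ of $\C$ with $\Omega_n$.

For a $\C$-module $V$, put $\mathcal{R}(V) = \varinjlim V(n)$, taken along the inclusions $\Omega_n \subseteq \Omega_{n+1}$. Each $f \in \E$ maps $\Omega_m$ into some $\Omega_n$, and these restrictions define a uniformly continuous action on $\mathcal{R}(V)$. The inclusions have retractions, so $e_n \mathcal{R}(V) \cong V(n)$.

For a uniformly continuous module $M$, put $\mathcal{L}(M)(n) = e_n M$, and let $g \colon \Omega_m \to \Omega_n$ act by $g e_m \in \E$. This is a $\C$-module, and the previous paragraph shows that $\mathcal{L}\mathcal{R}(V) \cong V$. Any finite subset of $\Omega$ is fixed pointwise by $e_n$ for large $n$. So each $v \in M$ satisfies $v = e_n v$ for large $n$, and then $f v = f e_n v$ for all $f \in \E$. Hence $\mathcal{R}\mathcal{L}(M) \cong M$. Both isomorphisms are natural.
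\end{proof}

Combining this with Theorems \ref{classification} and \ref{dichotomy} and Proposition \ref{recognition}, we obtain:

\begin{corollary} \label{monoids}
All finitely generated uniformly continuous $k\E$-modules have finite length if and only if $k$ is non-defining for $\V_{\mathbb{A}}$. In characteristic $0$, this means that $\V_{\mathbb{A}}$ is a Taylor variety. When the condition holds, the irreducible uniformly continuous $k\E$-modules are the modules $\mathcal{R}(L_{B, \lambda})$, with $B$ a finite algebra in $\V_{\mathbb{A}}$ and $\lambda \in \Irr(G_B)$.
\end{corollary}

If $\mathbb{A}$ is a two-element set without relations, then $\E$ is the full transformation monoid of a countable set. If $\mathbb{A} = \mathbb{F}_q$, with the graphs of addition and of the scalar multiplications as relations, then $\E$ is the monoid of linear endomorphisms of a vector space of countable dimension. Both of these monoids are considered in \cite{Li}.

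\begin{remark} \label{CSP}
Suppose that $\mathbb{A}$ has finitely many relations and that all its endomorphisms are automorphisms. By Bulatov \cite{Bulatov17} and Zhuk \cite{Zhuk}, the constraint satisfaction problem of $\mathbb{A}$ is solvable in polynomial time if $\V_{\mathbb{A}}$ is a Taylor variety, and it is NP-complete otherwise. By Barto--Kozik \cite{BK14}, it has bounded width exactly when $\V_{\mathbb{A}}$ is congruence meet-semidistributive. So the problem has bounded width if and only if finitely generated $\C$-modules have finite length over every field. If $\mathrm{P} \neq \mathrm{NP}$, it is solvable in polynomial time if and only if they have finite length over $\mathbb{Q}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK12} L. Barto and M. Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. 8 (2012), 1:07.

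\bibitem{BK14} L. Barto and M. Kozik, \emph{Constraint satisfaction problems solvable by local consistency methods}, J. ACM 61 (2014), Art. 3.

\bibitem{BT18} S. Bouc and J. Th\'evenaz, \emph{Correspondence functors and finiteness conditions}, J. Algebra 495 (2018), 150--198.

\bibitem{BT20} S. Bouc and J. Th\'evenaz, \emph{The algebra of Boolean matrices, correspondence functors, and simplicity}, J. Comb. Algebra 4 (2020), 215--267.

\bibitem{Bulatov01} A. Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra 13 (2001), 41--54.

\bibitem{Bulatov17} A. Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, Proceedings of FOCS 2017, 319--330.

\bibitem{DG} A. Djament and T. Gaujal, \emph{Generic representations of finite general linear groups in cross characteristic}, arXiv:2305.02581.

\bibitem{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

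\bibitem{Gitlin} A. Gitlin, \emph{New examples of dimension zero categories}, J. Algebra 505 (2018), 271--278.

\bibitem{KKVW} M. Kozik, A. Krokhin, M. Valeriote and R. Willard, \emph{Characterizations of several Maltsev conditions}, Algebra Universalis 73 (2015), 205--224.

\bibitem{Kuhn} N. Kuhn, \emph{Generic representation theory of finite fields in nondescribing characteristic}, Adv. Math. 272 (2015), 598--610.

\bibitem{LZ} B. Larose and L. Z\'adori, \emph{Finite posets and topological spaces in locally finite varieties}, Algebra Universalis 52 (2005), 119--136.

\bibitem{Li} L. Li, \emph{Representations of categories of finite relational structures and associated endomorphism monoids}, arXiv:2603.17371.

\bibitem{MM} M. Mar\'oti and R. McKenzie, \emph{Existence theorems for weakly symmetric operations}, Algebra Universalis 59 (2008), 463--489.

\bibitem{MW} P. Mayr and P. Wynne, \emph{Clonoids between modules}, Internat. J. Algebra Comput. 34 (2024), 543--570.

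\bibitem{Pow98} G. Powell, \emph{The structure of indecomposable injectives in generic representation theory}, Trans. Amer. Math. Soc. 350 (1998), 4167--4193.

\bibitem{Pow24} G. Powell, \emph{Functors on the category of finite sets revisited}, preprint, 2024.

\bibitem{Szendrei} \'A. Szendrei, \emph{A survey on strictly simple algebras and minimal varieties}, in: Universal Algebra and Quasigroup Theory, Heldermann, Berlin, 1992, 209--239.

\bibitem{Taylor} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\bibitem{Valeriote} M. Valeriote, \emph{A subalgebra intersection property for congruence distributive varieties}, Canad. J. Math. 61 (2009), 451--464.

\bibitem{WG14} J. Wiltshire-Gordon, \emph{Uniformly presented vector spaces}, arXiv:1406.0786.

\bibitem{WG19} J. Wiltshire-Gordon, \emph{Categories of dimension zero}, Proc. Amer. Math. Soc. 147 (2019), 35--50.

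\bibitem{Zhuk} D. Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM 67 (2020), Art. 30.

\end{thebibliography}

\end{document}
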